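# Exponential ergodicity of the mirror-Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chewi, Le Gouic, Lu, Maunu, Rigollet and Stromme proved that mirror-Langevin diffusions converge exponentially fast in chi-squared divergence under a mirror Poincaré inequality, and left the discrete-time problem open. We prove their theorem for the Euler discretization, with asymptotically the same rate and a bias that vanishes with the step size. We assume only that the mirror map is self-concordant and the potential is relatively smooth. For any self-concordant potential on $\mathbb R^d$, we then show that the Newton-Langevin algorithm started at the mode reaches total variation error $\varepsilon$ in $\widetilde O(d^2/\varepsilon^2)$ steps. This is optimal up to logarithmic factors: some nearly Gaussian targets require $\widetilde\Omega(d^2/\varepsilon^2)$ steps.

## 1. Introduction

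The cost of sampling from a density $\pi=e^{-V}$ with a Langevin algorithm depends on how well the Euclidean geometry suits $V$. In optimization, mirror descent and Newton's method address this by replacing the Euclidean metric with the Hessian of a convex function $\phi$. The corresponding process for sampling is the *mirror-Langevin diffusion* [ZPFP20],
$$
\mathrm d\nabla\phi(X_t)=-\nabla V(X_t)\,\mathrm dt+\sqrt2\,[\nabla^2\phi(X_t)]^{1/2}\,\mathrm dB_t .\tag{MLD}
$$
Suppose that $\pi$ satisfies the *mirror Poincaré inequality*
$$
\operatorname{var}_\pi g\le C\,\mathbb E_\pi\langle\nabla g,(\nabla^2\phi)^{-1}\nabla g\rangle\qquad\text{for all locally Lipschitz }g\in L^2(\pi).\tag{MP}
$$
The main theorem of Chewi et al. [CLL+20] states that the law $\mu_t$ of (MLD) then satisfies
$$
\chi^2(\mu_t\,\|\,\pi)\le e^{-2t/C}\,\chi^2(\mu_0\,\|\,\pi).\tag{1.1}
$$
For the Newton-Langevin diffusion, where $\phi=V$, the Brascamp–Lieb inequality [BL76] gives $C=1$, so the rate does not depend on the target.

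What one runs in practice is the Euler scheme, to which (1.1) does not apply. Its analysis is difficult because the noise depends on the position. Whether its bias vanishes under ordinary self-concordance was asked in [AC21, LTVW22, SWW24]. Li et al. [LTVW22] also asked for a chi-squared guarantee, for an analysis that does not rely on contraction, and for an affine-invariant guarantee in the Newton case.

**Our contributions.** We answer these questions and determine the worst-case complexity of the Newton-Langevin algorithm.

- Theorem 1 is the discrete-time version of (1.1). It has the same functional inequality and the same divergence, and its bound tends to that of (1.1) as the step size tends to zero. The potential need not be convex or relatively Lipschitz.
- Theorem 2 removes the warm start when $V$ is strongly convex relative to $\phi$. It gives $\widetilde O(d^2/\varepsilon^2)$ steps for the Newton-Langevin algorithm on every self-concordant potential, and $\widetilde O(d/\varepsilon^2)$ under strong self-concordance (Corollary 1).
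- Theorem 3 is a matching lower bound. It also shows that the dependence on the self-concordance parameter, which is absent from (1.1), cannot be removed in discrete time.

**Related work.** The bounds of Zhang et al. [ZPFP20] and Jiang [Jia21] for the Euler scheme contain a bias that does not vanish with the step size. The closest result to ours is that of Li et al. [LTVW22], who obtain vanishing bias in a Euclidean Wasserstein distance on the dual space. They need a *modified* self-concordance constant to be smaller than the relative convexity constant. That condition is not affine invariant, and the modified constant can be arbitrarily large for logarithmic barriers. General estimates for Euler schemes with multiplicative noise [PP20, LWW24] rely on Euclidean ellipticity and higher derivatives.

Other works change the algorithm. Ahn and Chewi [AC21] assume that the driftless mirror diffusion can be simulated exactly, and Chen et al. [CCRZ26] obtain a high-accuracy sampler under the same assumption. Srinivasan et al. [SWW24] add a Metropolis filter. For relatively Lipschitz potentials and a warm start, their bound is of order at least $d^3\ln(1/\varepsilon)$, which is worse than ours in $d$ and better in $\varepsilon$. Capdeville et al. [CKP26] prove chi-squared convergence for a different Markov chain approximation of (MLD).

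**Notation.** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. The standard Gaussian law is $\gamma$, and we identify measures with their densities. The Bregman divergence of $f$ is $D_f(z,x)=f(z)-f(x)-\langle\nabla f(x),z-x\rangle$. The letters $K,c$ denote positive universal constants that may change from line to line.

## 2. The mirror-Langevin algorithm

### 2.1. The Euler scheme

Let $\mathcal X\subseteq\mathbb R^d$ be open and convex, and let $\pi=e^{-V}$ be a probability density on $\mathcal X$. Let $\phi$ satisfy $\nabla^2\phi\succ0$ on $\mathcal X$ and tend to $+\infty$ at $\partial\mathcal X$. We take $V$ and $\phi$ to be $C^\infty$ for convenience. No bound involves more than two derivatives of $V$ or three of $\phi$.

The *mirror-Langevin algorithm* with step size $h>0$ is
$$
\nabla\phi(X_{k+1})=\nabla\phi(X_k)-h\nabla V(X_k)+\sqrt{2h}\,[\nabla^2\phi(X_k)]^{1/2}\xi_k,\tag{MLA}
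$$
where the $\xi_k$ are independent with law $\gamma$. When $\phi=V$, it is the *Newton-Langevin algorithm* (NLA) of [CLL+20]. If the right-hand side falls outside $\nabla\phi(\mathcal X)$, the algorithm enters an absorbing failure state. From now on $\mu_k$ denotes the law of $X_k$, and failure counts toward its total variation error.

### 2.2. Assumptions

We use two affine-invariant conditions, required at every point of $\mathcal X$:
$$
\big\|(\nabla^2\phi)^{-1/2}\,\nabla^3\phi[v]\,(\nabla^2\phi)^{-1/2}\big\|_{\rm HS}\le2S\,\langle v,\nabla^2\phi\,v\rangle^{1/2}\quad\text{for all }v,\tag{SC}
$$
$$
-\beta\,\nabla^2\phi\preceq\nabla^2V\preceq\beta\,\nabla^2\phi .\tag{RS}
$$
Ordinary *$M$-self-concordance* is (SC) with the operator norm and with $M$ in place of $S$. Thus every $M$-self-concordant function satisfies (SC) with $S=M\sqrt d$, and (SC) implies $S$-self-concordance. The case $S=1$ is the strong self-concordance of [LLV20], which includes the logarithmic barrier of any polytope.

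Given the constant $C$ in (MP), define
$$
\kappa=(1+\beta C)(1+\beta C+S^2C),\qquad \ell=\ln(e+C/h),\qquad \eta=\sqrt{\kappa\,d\,\ell^3\,h/C}.\tag{2.1}
$$
The quantity $\eta$ will bound the bias.

## 3. Convergence analysis

### 3.1. The error of one step

We first describe the argument informally. In the coordinates $y=\nabla\phi(x)$, the generator of (MLD) is
$$
\mathcal Lu=\operatorname{tr}(H\nabla^2u)+\langle b,\nabla u\rangle,\qquad H=\nabla^2\phi(x),\quad b=-\nabla V(x).
$$
The Euler scheme freezes $H$ and $b$ for a time $h$. By (SC), the resulting error in the second-order term is about $S\sqrt{hd}$ times the Hessian of the test function.

We therefore need an estimate on second derivatives. The usual Riemannian Bochner formula would bring in fourth derivatives of $\phi$, which we do not control. The *coordinate* Hessian in the variable $y$, however, satisfies an identity whose only curvature term is $\nabla^2V$. This identity underlies the $L^2$ proof of the Brascamp–Lieb inequality, and we use it as a Miranda–Talenti estimate [Tal65].

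It shows that an error made at time $t$ before the end is damped by a factor of order $e^{-t/C}(1+C/t)$. Summing the errors as in [TT90] then costs only a logarithm.

### 3.2. Convergence in chi-squared divergence

A Gaussian step can leave the domain, so the chi-squared divergence of $\mu_k$ itself may be infinite. We exclude abnormally long steps. Put $\lambda^2=\langle\nabla V,(\nabla^2\phi)^{-1}\nabla V\rangle$ and
$$
\mathcal E_k=\big\{|\xi_j|\le40\sqrt{d\ell}\ \text{ and }\ h\lambda(X_j)^2\le d\ \text{ for all }j<k\big\}.
$$
The algorithm can check this event as it runs. Let $\bar\mu_k$ be the law of $X_k$ given $\mathcal E_k$.

**Theorem 1.** *Assume (MP), (SC) and (RS). Suppose that $\eta\le c$ and $\ln(1+\chi^2(\mu_0\,\|\,\pi))\le d\ell/\sqrt\eta$. Then, for all $k\le(C/h)^2$, we have $\mathbb P(\mathcal E_k)\ge1-(h/C)^{10}$ and*
$$
\sqrt{\chi^2(\bar\mu_k\,\|\,\pi)}\le(1+K\sqrt\eta)\,e^{-(1-\sqrt\eta)\,kh/C}\sqrt{\chi^2(\mu_0\,\|\,\pi)}+K\eta .
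$$
*In particular, the same bound holds for $\|\mu_k-\pi\|_{\rm TV}$, with no conditioning.*

The proof is in Appendix A. The condition on $\mu_0$ allows an initial divergence of size $e^{d\ell}$, and it holds for any finite initial divergence once $h$ is small. As $h\to0$ with $kh\to t$, the square of the bound tends to the right-hand side of (1.1). The KL divergence and the squared Hellinger distance are at most $\chi^2$, so the theorem controls them as well.

## 4. Applications

### 4.1. Convergence from a cold start

If $\nabla^2V\succeq\alpha\nabla^2\phi$ with $\alpha>0$, then the Brascamp–Lieb inequality gives (MP) with $C=1/\alpha$. For an initial divergence exponential in $d$, Theorem 1 and (1.1) both require a time of order $d/\alpha$. The next result reduces this to $(\ln d)/\alpha$.

**Theorem 2.** *Assume (SC) and $\alpha\nabla^2\phi\preceq\nabla^2V\preceq\beta\nabla^2\phi$. Define $\eta$ by (2.1) with $C=1/\alpha$, and suppose that $\eta\le c$. If $X_0$ is the minimizer of $V$, then for $1\le N\le(\alpha h)^{-2}$,*
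$$
\|\mu_N-\pi\|_{\rm TV}\le\sqrt{\frac{d}{e^{\alpha Nh}-1}}+K\eta .
$$

The proof, in Appendix B, follows the convex-optimization approach of [DMM19, AC21] and uses the Bregman transport cost of [Cor17]. For the diffusion itself, this approach is already known to bound the KL divergence by the initial transport cost; see [AC21] and [CCRZ26, Lemma 5.2]. The new point is that freezing the covariance costs only a term quadratic in its variation.

### 4.2. The Newton-Langevin algorithm

Taking $\phi=V$, and hence $\alpha=\beta=1$, leaves a single parameter.

**Corollary 1.** *Let $V$ satisfy the conditions on $\phi$ in Section 2.1, and (SC) with $S\ge1$. Let $\varepsilon\in(0,1/2]$. With a suitable constant step size, NLA started at the minimizer of $V$ satisfies $\|\mu_N-\pi\|_{\rm TV}\le\varepsilon$ for some*
$$
N\le K\,\frac{S^2d}{\varepsilon^2}\,\ln^4\frac{Sd}{\varepsilon}.
$$
*In particular, $\widetilde O(M^2d^2/\varepsilon^2)$ steps suffice for every $M$-self-concordant potential with $M\ge1$.*

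*Proof.* Apply Theorem 2 with $h=c\,\varepsilon^2/(S^2d\ln^3(Sd/\varepsilon))$ and $N=\lceil h^{-1}\ln(1+4d/\varepsilon^2)\rceil$. ∎

### 4.3. A matching lower bound

The bound $S=M\sqrt d$ looks wasteful, and one might expect $\widetilde O(d/\varepsilon^2)$ steps to suffice for every $1$-self-concordant potential. This is false, even for well-conditioned targets.

**Theorem 3.** *Let $d\ge K$, $M\ge1$ and $\varepsilon\in(0,1/2]$. There is an $M$-self-concordant potential $V$ on $\mathbb R^d$, with $\frac45I\preceq\nabla^2V\preceq\frac43I$, that has the following property. For any constant step size, if NLA started at the minimizer satisfies $\|\mu_N-\pi\|_{\rm TV}\le\varepsilon$, then*
$$
N\ge\frac{M^2d^2}{\varepsilon^2\ln^K(d/\varepsilon)} .
$$
*When $\varepsilon\le\ln^{-12}d$, the same holds for all $M\ge d^{-1/2}$.*

The last sentence, with $M=S/\sqrt d$, shows that Corollary 1 is also sharp in $S$ for every $S\ge1$ in that range of $\varepsilon$.

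The proof is in Appendix C. Oscillating perturbations of a Gaussian were used as hard instances for the Metropolis-adjusted Langevin algorithm in [CLA+21]. We perturb the conjugate $V^\star$ instead, and use $d^2$ waves in random directions in place of $d$ coordinate waves. The target then has a fine structure in the dual space that a single Gaussian step erases.

## 5. Open questions

Theorem 3 concerns NLA with a constant step size. We do not know whether decreasing step sizes can improve on it. It would also be interesting to know whether a Metropolis filter achieves $\widetilde O(d^2)$ steps with polylogarithmic dependence on $1/\varepsilon$ under self-concordance alone. Finally, we have not optimized the logarithmic factors or the dependence on $\beta C$.

## Appendix A. Proof of the main convergence result

Replacing $(\phi,h)$ by $(\phi/C,h/C)$ changes neither the algorithm nor $\kappa,\ell,\eta,\mathcal E_k$. We therefore assume $C=1$. Set
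$$
R=40\sqrt{d\ell},\qquad r=2R\sqrt h,\qquad\text{so that}\qquad r\sqrt\kappa=80\,\eta/\ell .
$$
Throughout, $\eta$ is below a sufficiently small universal constant. In particular, $h$, $Sr$ and $\beta r$ are small, and $\kappa d\ell^3\le1/h$.

### A.1. Dual coordinates

Let $\psi=\phi^\star$, $\mathcal Y=\nabla\phi(\mathcal X)$ and $\nu=(\nabla\phi)_\#\pi$. We always write $x=\nabla\psi(y)$ and $x'=\nabla\psi(y')$, and we regard $H$ and $b$ as functions of $y$. Then $\nabla^2\psi=H^{-1}$ and $\nu(y)=e^{-V(x)}/\det H(y)$.

For a vector $\delta$ and a function $u$ on $\mathcal Y$, put
$$
\|\delta\|_y=|H(y)^{-1/2}\delta|,\qquad |\nabla u|_H=|H^{1/2}\nabla u|,\qquad|\nabla^2u|_H=\|H^{1/2}\,\nabla^2u\,H^{1/2}\|_{\rm HS}.
$$
An unadorned $\|\cdot\|$ is the norm of $L^2(\nu)$, or the operator norm on that space. We abbreviate $\|\,|\nabla^ju|_H\|$ to $\|\nabla^ju\|$. Let
$$
G=\{y:\ h\|b(y)\|_y^2\le d\}=\{y:\ h\lambda(x)^2\le d\}.
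$$

We use standard facts on self-concordance [Nes18, §5.1]. The conjugate $\psi$ is $S$-self-concordant. If $t=S\|\delta\|_y<1$, then $y+\delta\in\mathcal Y$, and $H(y+\delta)$ lies between $(1-t)^{2}H(y)$ and $(1-t)^{-2}H(y)$.

The derivatives of $H$ and $b$ in the direction $\delta$ are $\nabla^3\phi[H^{-1}\delta]$ and $-\nabla^2V\,H^{-1}\delta$. Integrating (SC) and (RS) along a segment shows that, whenever $\|y'-y\|_y\le r$,
$$
\begin{gathered}
\tfrac12H(y)\preceq H(y')\preceq2H(y),\qquad \|H(y')^{-1/2}H(y)H(y')^{-1/2}-I\|_{\rm HS}\le KSr,\\
\|b(y')-b(y)\|_{y'}\le K\beta r,\qquad D_V(x',x)\le\beta D_\psi(y,y')\le\beta r^2 .
\end{gathered}\tag{A.1}
$$
If also $y\in G$, then $\|b\|\le2\sqrt{d/h}$ in the local norm along the segment. Hence
$$
\|b(y')\|_{y'}\le2\sqrt{d/h},\qquad|V(x')-V(x)|\le6R\sqrt d .\tag{A.2}
$$

The Hessian metric of a self-concordant function is complete. Consequently there are compactly supported cutoffs $0\le\chi\le1$ that increase to $1$ and whose gradients in this metric tend uniformly to $0$. Moreover, $C_c^\infty(\mathcal Y)$ is a core for the self-adjoint operator $\mathcal L$ on $L^2(\nu)$ [BGL14, §3.2]. Its semigroup $(P_t)$ is Markov because $\nu$ is finite. By (MP), the spectrum of $-\mathcal L$ on mean-zero functions lies in $[1,\infty)$.

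**Lemma 1.** *For $f\in C_c^\infty(\mathcal Y)$ and $t>0$, we have $\|\nabla P_tf\|\le t^{-1/2}\|f\|$ and*
$$
\|\nabla P_tf\|+(1+\beta)^{-1/2}\|\nabla^2P_tf\|\le2e^{-t}(1+1/t)\|f\|.
$$

*Proof.* For $u\in C_c^\infty(\mathcal Y)$, consider the vector field $v(x)=\nabla u(\nabla\phi(x))$. Its Jacobian is $Dv=\nabla^2u\,H$, so $\mathcal Lu=\operatorname{div}v-\langle\nabla V,v\rangle$. Two integrations by parts give
$$
\int(\operatorname{div}v-\langle\nabla V,v\rangle)^2\,\mathrm d\pi=\int\big[\operatorname{tr}\big((Dv)^2\big)+\langle v,\nabla^2V\,v\rangle\big]\,\mathrm d\pi .
$$
Since $\operatorname{tr}((Dv)^2)=|\nabla^2u|_H^2$, condition (RS) yields
$$
\|\nabla^2u\|^2\le\|\mathcal Lu\|^2+\beta\|\nabla u\|^2 .
$$
This extends to the domain of $\mathcal L$ by the core property. The spectral theorem gives $\|\nabla P_tf\|\le t^{-1/2}\|f\|$ and $\|\nabla P_tf\|\le\|\mathcal LP_tf\|\le e^{-t}(1+1/t)\|f\|$. The lemma follows. ∎

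The next lemma replaces the relative Lipschitz assumption made in earlier work.

**Lemma 2.** $\nu(G^c)\le\exp(-2d\ell/\sqrt\eta)$.

*Proof.* Work in the variable $x$, and let $v=(\nabla^2\phi)^{-1}\nabla V$. By (SC) and (RS),
$$
\operatorname{div}v=\operatorname{tr}\big[(\nabla^2\phi)^{-1}(\nabla^2V-\nabla^3\phi[v])\big]\le\beta d+2S\sqrt d\,\lambda,
$$
$$
\langle v,\nabla\lambda^2\rangle=2\langle v,\nabla^2V\,v\rangle-\nabla^3\phi[v,v,v]\le2\beta\lambda^2+2S\lambda^3 .
$$
Take $a=2d\ell/\sqrt\eta\ge4$, and a cutoff $\chi$ with $|\langle\nabla\chi,v\rangle|\le\epsilon\lambda$. Since $\lambda^2=\langle v,\nabla V\rangle$,
$$
\int(\chi\lambda)^a\,\mathrm d\pi=\int\operatorname{div}(\chi^a\lambda^{a-2}v)\,\mathrm d\pi .
$$
By Hölder's inequality, $\Lambda=\|\chi\lambda\|_{L^a(\pi)}$ therefore satisfies
$$
\Lambda^2\le\beta(d+a)+(2S\sqrt d+aS+a\epsilon)\Lambda .
$$
Letting $\chi\uparrow1$ and $\epsilon\to0$ gives $\|\lambda\|_{L^a(\pi)}\le4a\sqrt\kappa\le8\sqrt\eta\,\sqrt{d/h}$. Markov's inequality now bounds $\nu(G^c)$ by $(8\sqrt\eta)^a\le e^{-a}$. ∎

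### A.2. One step

To integrate by parts without boundary terms, we use a continuous truncation of the Gaussian. Let $\mathsf B$ be the open ball of radius $R$, and let $\gamma_R$ be the value of the density $\gamma$ on its boundary. Define
$$
z_R=\int(\gamma-\gamma_R)_+,\qquad q=\frac{(\gamma-\gamma_R)_+}{z_R},\qquad p_0=\frac{\gamma_R\operatorname{vol}\mathsf B}{z_R}.
$$
Since $1-z_R=\int\min(\gamma,\gamma_R)\le\int\sqrt{\gamma\gamma_R}$, we have
$$
\gamma(\mathsf B^c),\quad\|q-\gamma\|_{\rm TV},\quad p_0/2\ \le\ 2^{d/2}e^{-R^2/4}\le h^{200}.\tag{A.3}
$$
The function
$$
w(\xi)=q(\xi)-\frac{\gamma_R}{2z_R}(R^2-|\xi|^2)_+
$$
is positive on $\mathsf B$, vanishes outside it, and satisfies $\nabla w=-\xi q$.

For $y\in G$ and $0<s\le h$, write
$$
y_s=y+s\,b(y)+\sqrt{2s}\,H(y)^{1/2}\xi .
$$
If $\xi\in\mathsf B$, then $\|y_s-y\|_y\le2R\sqrt s\le r$. Let $Q_s(y,\cdot)$ be the law of $y_s$ when $\xi\sim q$, and let $U_s(y,\cdot)$ be its law when $\xi$ is uniform on $\mathsf B$. We write $1_G$ for multiplication by the indicator of $G$.

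**Lemma 3.** *We have $\|1_GU_s\|\le e^{4R\sqrt d}$ and $p_0\|1_GU_s\|\le h^{200}$.*

*Proof.* Let $\omega_d$ be the volume of the unit ball. On its support, the density of $U_s$ is
$$
U_s(y,y')=\big[\omega_d(\sqrt{2s}\,R)^d\det H(y)^{1/2}\big]^{-1},
$$
and there $\|y-y'\|_{y'}\le2\sqrt{2s}\,R$. By (A.1) and (A.2),
$$
\int_G\nu(y)\,U_s(y,y')\,\mathrm dy\le2^{5d/2}e^{6R\sqrt d}\,\nu(y')\le e^{8R\sqrt d}\,\nu(y').
$$
Jensen's inequality gives the first claim. The second follows from (A.3), because $4R\sqrt d\le R^2/10$. ∎

**Lemma 4.** *For $0<t\le h$ and integers $j\ge1$,*
$$
\|1_G(Q_t-P_t)\|\le K\eta,\qquad\|1_G(Q_h-P_h)P_{jh}\|\le\frac{K\eta}{\ell}\int_{jh}^{(j+1)h}e^{-\tau}\Big(1+\frac1\tau\Big)\,\mathrm d\tau .
$$

*Proof.* Put $W_s=Q_s+h^{-3}p_0U_s$ and $\Theta=\sup_{s\le h}\|1_GW_s\|$. Lemma 3 shows that $\Theta$ is finite, since $q$ is bounded. It also shows that $\Theta\le1+\sup_{s\le h}\|1_GQ_s\|$. For smooth $u$, define
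$$
\mathcal R_su=\partial_sQ_su-Q_s\mathcal Lu .
$$
We bound this remainder on $G$ in two ways.

*A bound using second derivatives.* Differentiating and then using $\nabla w=-\xi q$ gives
$$
\begin{aligned}
\partial_sQ_su(y)&=\int\big\langle\nabla u(y_s),\,b(y)+(2s)^{-1/2}H(y)^{1/2}\xi\big\rangle\,q\,\mathrm d\xi\\
&=\int\big[\langle\nabla u(y_s),b(y)\rangle\,q+\operatorname{tr}\big(H(y)\nabla^2u(y_s)\big)\,w\big]\,\mathrm d\xi .
\end{aligned}\tag{A.4}
$$
Subtract $Q_s\mathcal Lu$ and apply (A.1). Since $0\le q-w\le p_0R^2/\operatorname{vol}\mathsf B$ and $\sqrt d\,R^2\le rh^{-3}$, we obtain
$$
|\mathcal R_su|\le Kr\,W_s\big((1+S)|\nabla^2u|_H+\beta|\nabla u|_H\big).\tag{A.5}
$$

*A bound using first derivatives.* The first line of (A.4) is at most $KRs^{-1/2}Q_s|\nabla u|_H$ in absolute value. Next, write
$$
\mathcal Lu=\operatorname{div}(H\nabla u)+\langle b-\operatorname{div}H,\nabla u\rangle .
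$$
For any vector $v$, we have $\langle\operatorname{div}H,v\rangle=\operatorname{tr}(H^{-1}\nabla^3\phi[v])$. Thus $\operatorname{div}H$ has local norm at most $2S\sqrt d\le2\sqrt{d/h}$, and (A.2) gives the same bound for $b$. For the divergence term, integration by parts in $\xi$ gives
$$
\int\operatorname{div}(H\nabla u)(y_s)\,q\,\mathrm d\xi=-\frac1{\sqrt{2s}}\int\big\langle H(y)^{-1/2}(H\nabla u)(y_s),\nabla q\big\rangle\,\mathrm d\xi .
$$
On $\mathsf B$ we have $|\nabla q|\le R\,(q+p_0/\operatorname{vol}\mathsf B)$. Altogether,
$$
|\mathcal R_su|\le KRs^{-1/2}\,W_s|\nabla u|_H .\tag{A.6}
$$

*Integration in time.* Let $f\in C_c^\infty(\mathcal Y)$. By Lemma 1, (A.5) and (A.6),
$$
\|1_G\mathcal R_sP_\tau f\|\le K\Theta\,\min\Big\{\frac\eta\ell\,e^{-\tau}\Big(1+\frac1\tau\Big),\ \frac R{\sqrt{s\tau}}\Big\}\,\|f\| .\tag{A.7}
$$
The function $P_\tau f(y)$ is smooth on $[0,\infty)\times\mathcal Y$, and $Q_s(y,\cdot)$ has compact support. We may therefore differentiate $s\mapsto Q_sP_{t+t'-s}f$ pointwise on $G$, obtaining
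$$
(Q_t-P_t)P_{t'}f=\int_0^t\mathcal R_sP_{t+t'-s}f\,\mathrm ds .
$$
Take $t'=0$ and $\tau=t-s$. Use the second bound in (A.7) for $\tau\le ht$ and the first for $\tau>ht$. This gives
$$
\|1_G(Q_t-P_t)\|\le K\Theta\Big[R\sqrt h+\frac\eta\ell\Big(1+\ln\frac1h\Big)\Big]\le K\Theta\eta .
$$
Hence $\Theta\le2+K\Theta\eta$, so $\Theta\le3$ and the first claim follows. For the second, take $t=h$ and $t'=jh$, and use the first bound in (A.7). ∎

### A.3. Proof of Theorem 1

Conditioning the Gaussian noise to lie in $\mathsf B$ gives the kernel $T=(Q_h+p_0U_h)/(1+p_0)$ on $G$. We study the auxiliary kernel
$$
\widetilde T=1_GT+1_{G^c}P_h,\qquad E=\widetilde T-P_h,\qquad a_j=\|EP_{jh}\| .
$$
The operator $T-Q_h$ annihilates constants. By Lemmas 3 and 4, it follows that $\|1_G(T-Q_h)P_{jh}\|\le Kh^{200}e^{-jh}$. So the bounds of Lemma 4 also hold for $a_0$ and $a_j$. For $\zeta\in(0,1]$, they imply
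$$
\sum_{j\ge0}a_je^{(1-\zeta)(j+1)h}\le K\eta+\frac{K\eta}\ell\int_h^\infty e^{-\zeta\tau}\Big(1+\frac1\tau\Big)\,\mathrm d\tau\le\frac{K\eta}\zeta .\tag{A.8}
$$

Let $\rho_k$ be the density with respect to $\nu$ of the auxiliary chain at step $k$, started from $(\nabla\phi)_\#\mu_0$. Put $e_k=\|\rho_k-1\|$. Telescoping gives
$$
\rho_k=P_{kh}\rho_0+\sum_{j<k}P_{jh}E^*\rho_{k-1-j},
$$
and consequently
$$
e_k\le e^{-kh}e_0+\sum_{j<k}a_j(1+e_{k-1-j}).
$$
Use (A.8) with $\zeta=1$ for the constant term and with $\zeta=\sqrt\eta$ for the decaying term. Induction on $k$ then gives
$$
e_k\le(1+K\sqrt\eta)\,e^{-(1-\sqrt\eta)kh}\,e_0+K\eta .\tag{A.9}
$$

Let $p$ be the probability that this chain visits $G^c$ before step $k\le h^{-2}$. By Cauchy–Schwarz, (A.9), Lemma 2 and the assumption on $\mu_0$,
$$
p\le\sum_{j<k}\|\rho_j\|\,\nu(G^c)^{1/2}\le4h^{-2}e^{-d\ell/(2\sqrt\eta)}\le h^{20}.
$$
Together with (A.3), this gives $\mathbb P(\mathcal E_k)\ge1-h^{10}$.

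Finally, let $\rho_k^\circ$ be the density of the chain killed when it tries to step from $G^c$. Then $0\le\rho_k^\circ\le\rho_k$ and $\int\rho_k^\circ\,\mathrm d\nu=1-p$. In dual coordinates, $\bar\mu_k$ has density $\rho_k^\circ/(1-p)$ with respect to $\nu$. Pointwise,
$$
(\rho_k^\circ-1)^2\le(\rho_k-1)^2+2(\rho_k-\rho_k^\circ).
$$
Therefore $\sqrt{\chi^2(\bar\mu_k\,\|\,\pi)}\le(e_k+\sqrt{2p})/(1-p)$, and (A.9) gives the chi-squared bound. The total variation bound follows from $\|\mu_k-\bar\mu_k\|_{\rm TV}\le h^{10}$. ∎

## Appendix B. Convergence from a cold start

We keep the notation of Appendix A, now with $\alpha=C=1$. Let $x_*$ be the minimizer of $V$, let $y_*=\nabla\phi(x_*)$, and put $\bar V=V-V(x_*)$.

Convexity gives $\bar V(x_*+2v)\ge2\bar V(x_*+v)$, and hence $\mathbb E_\pi e^{\bar V/2}\le2^d$. Since $0\le D_\phi(\cdot,x_*)\le\bar V$, it follows that
$$
\mathbb E_\pi D_\phi(\cdot,x_*)\le2d,\qquad\mathbb E_\pi D_\phi(\cdot,x_*)^2\le Kd^2 .\tag{B.1}
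$$
For a compactly supported law $m$ on $\mathcal Y$, define the Bregman transport cost
$$
\mathcal D(m)=\inf\big\{\mathbb E[\phi(Z)+\psi(Y)-\langle Z,Y\rangle]:\ Z\sim\pi,\ Y\sim m\big\}.
$$
The integrand equals $D_\phi(Z,\nabla\psi(Y))$, so $\mathcal D(m)\ge0$.

### B.1. A descent inequality

**Lemma 5.** *If $m$ is compactly supported in $G$, then*
$$
\mathcal D(mQ_h)\le(1-h)\,\mathcal D(m)-\int_0^hD_{\rm KL}(mQ_s\,\|\,\nu)\,\mathrm ds+Kh\eta^2 .
$$

*Proof.* Take independent $Y\sim m$ and $\xi\sim q$, and set $Y_s=Y+s\,b(Y)+\sqrt{2s}\,H(Y)^{1/2}\xi$. Let $X$ and $X_s$ be the primal points of $Y$ and $Y_s$. For $s>0$, the law $m_s=mQ_s$ has a bounded density with compact support. We have
$$
\mathcal D(m_s)=\mathbb E_\pi\phi+\mathbb E\psi(Y_s)-\Gamma(s),\qquad\Gamma(s)=\sup_{Z\sim\pi}\mathbb E\langle Z,Y_s\rangle .
$$
By Cauchy–Schwarz, $\Gamma$ is a Lipschitz function of $\sqrt s$, so it is absolutely continuous. Fix $s>0$ at which it is differentiable.

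By the theorems of Brenier and McCann [Vil03, Theorems 2.12 and 4.8], the supremum is attained at $Z=\nabla u(Y_s)$ for a convex function $u$. Its Alexandrov Hessian satisfies
$$
\det\nabla^2u(Y_s)=m_s(Y_s)\,e^{V(Z)}\quad\text{almost surely}.\tag{B.2}
$$
The function $s'\mapsto\mathbb E\langle Z,Y_{s'}\rangle$ touches $\Gamma$ from below at $s$. Hence
$$
\Gamma'(s)=\mathbb E\big\langle Z,\,b(Y)+(2s)^{-1/2}H(Y)^{1/2}\xi\big\rangle .
$$

For $m$-almost every $Y$, the function $\tilde u(\xi)=u(Y_s)$ is finite and convex on $\mathsf B$, and $|\nabla\tilde u|\,q$ is integrable. Its distributional Laplacian dominates its Alexandrov Laplacian. Testing against $(w-\epsilon)_+$ and letting $\epsilon\downarrow0$ gives
$$
\int\langle\nabla\tilde u,\xi\rangle\,q\ge\int w\,\Delta\tilde u .
$$
With $\vartheta=w(\xi)/q(\xi)\in(0,1]$, this means that
$$
\Gamma'(s)\ge\mathbb E\big[\langle Z,b(Y)\rangle+\vartheta\operatorname{tr}\big(H(Y)\nabla^2u(Y_s)\big)\big].
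$$

Let $A=H(Y)H(Y_s)^{-1}$, and let $\varrho_s$ be the density of $X_s$, so that $\varrho_s(X_s)=m_s(Y_s)\det H(Y_s)$. The inequality $\operatorname{tr}\ge d+\ln\det$ and (B.2) give
$$
\vartheta\operatorname{tr}\big(H(Y)\nabla^2u(Y_s)\big)\ge d+d\ln\vartheta+\ln\det A+\ln\varrho_s(X_s)+V(Z).
$$
By (A.4), we also have $\partial_s\mathbb E\psi(Y_s)\le\mathbb E[\langle X_s,b(Y)\rangle+\operatorname{tr}A]$. Combine these estimates with the identity
$$
\langle\nabla V(X),Z-X_s\rangle=V(Z)-V(X_s)-D_V(Z,X)+D_V(X_s,X).
$$
The result is
$$
\begin{aligned}
\partial_s\mathcal D(m_s)\le{}&-D_{\rm KL}(m_s\,\|\,\nu)-\mathbb ED_V(Z,X)\\
&+\mathbb E\big[D_V(X_s,X)+(\operatorname{tr}A-d-\ln\det A)-d\ln\vartheta\big].
\end{aligned}
$$

Relative convexity gives $\mathbb ED_V(Z,X)\ge\mathcal D(m)$. By (A.1), the first two error terms are at most $\beta r^2$ and $KS^2r^2$. For the third, put $t=(R^2-|\xi|^2)/2$. Then
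$$
-q\ln\vartheta\le\frac{q\,(q-w)}{w}=\frac{\gamma_R}{z_R}\,\frac{t(e^t-1)}{e^t-1-t}\le\frac{\gamma_R}{z_R}\,(t+2).
$$
Thus $-d\,\mathbb E\ln\vartheta\le dp_0(R^2/2+2)\le h$. The total error is at most $K\eta^2$, and integrating over $s$ proves the lemma. ∎

### B.2. Proof of Theorem 2

Write $\widehat Q_s$ for the Euler kernel with Gaussian noise and step size $s$, including the failure state.

*Step 1: the iterates stay in $G$.* Put $H_*=H(y_*)$. Self-concordance gives [Nes18, §5.1]
$$
\bar V(x)\ge D_\phi(x,x_*)\ge\frac{t^2}{2(1+St)},\qquad t=|H_*^{1/2}(x-x_*)| .
$$
Therefore
$$
e^{V(x_*)}=\int e^{-\bar V}\le\det H_*^{-1/2}\,\big(K(1+S)d\big)^d .
$$
The law $T(y_*,\cdot)$ has Lebesgue density at most $h^{-d/2}\det H_*^{-1/2}$. On its support, (A.1) gives $\bar V\le1$ and $\det H\le2^d\det H_*$. Its density with respect to $\nu$ is thus at most $e^{Kd\ell}\le e^{d\ell/\sqrt\eta}$.

Theorem 1 therefore applies after the first step. By (A.3), with probability at least $1-Kh^{10}$ the first $N$ iterates all lie in $G$. This holds whether the noise has law $\gamma$ or $q$.

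*Step 2: the law is close to $\nu$ at some time.* Run the chain with kernel $Q_h$ from $y_*$, resetting it to $y_*$ whenever it leaves $G$. Its laws $m_k$ are compactly supported in $G$. By Step 1,
$$
\|m_k-\delta_{y_*}\widehat Q_h^k\|_{\rm TV}\le Kh^{10}\qquad(k\le N).
$$
At any given step, a reset has probability at most $Kh^{10}$. By (B.1) and Cauchy–Schwarz, it increases $\mathcal D$ by at most $Kdh^5\le Kh\eta^2$. Lemma 5 gives
$$
\mathcal D(m_{k+1})\le(1-h)\,\mathcal D(m_k)-\int_0^hD_{\rm KL}(m_kQ_s\,\|\,\nu)\,\mathrm ds+Kh\eta^2 .
$$
Sum these inequalities with weights $(1-h)^{N-1-k}$, using $\mathcal D(m_0)\le2d$ and $\mathcal D(m_N)\ge0$. For some $k<N$ and $s\in(0,h)$, we obtain
$$
D_{\rm KL}(m_kQ_s\,\|\,\nu)\le\frac{2d}{e^{Nh}-1}+K\eta^2 .
$$
Pinsker's inequality and (A.3) then give
$$
\|m_k\widehat Q_s-\nu\|_{\rm TV}\le\sqrt{d/(e^{Nh}-1)}+K\eta .\tag{B.3}
$$

*Step 3: the law remains close.* Fix $y\in G$. A sample from $\widehat Q_h(y,\cdot)$ can be generated by drawing $y'\sim\widehat Q_s(y,\cdot)$ and adding an independent Gaussian with mean $(h-s)b(y)$ and covariance $2(h-s)H(y)$. The kernel $\widehat Q_s\widehat Q_{h-s}$ does the same with $b(y')$ and $H(y')$.

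Except with probability $h^{200}$, we have $\|y'-y\|_y\le r$. In that case (A.1) bounds the KL divergence between the two Gaussians by $K(S^2+h\beta^2)r^2\le K\eta^2$. Hence
$$
\|m_k\widehat Q_h-m_k\widehat Q_s\widehat Q_{h-s}\|_{\rm TV}\le K\eta .
$$
Lemmas 2 and 4 give $\|\nu\widehat Q_{h-s}-\nu\|_{\rm TV}\le K\eta$. Theorem 1 with $\mu_0=\pi$ gives $\|\nu\widehat Q_h^{N-k-1}-\nu\|_{\rm TV}\le K\eta$. Markov kernels contract total variation, so these three bounds and (B.3) prove the theorem. ∎

## Appendix C. Proof of the lower bound

### C.1. A sum of random waves

The following proof separates large and small coefficients, as in [FKS89].

**Lemma 6.** *For large $n$, there are unit vectors $\theta_1,\dots,\theta_{n^2}\in\mathbb R^n$ and signs $\epsilon_j$ such that $|\theta_i\pm\theta_j|\ge1$ for $i\ne j$, and $f(z)=\sum_j\epsilon_j\cos\langle\theta_j,z\rangle$ satisfies*
$$
|\nabla^3f(z)[u,u,u]|\le K\ln^2n\qquad\text{for all }z\in\mathbb R^n,\ |u|=1 .
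$$

*Proof.* Choose the $\theta_j$ independently and uniformly from $\{\pm n^{-1/2}\}^n$. By Hoeffding's inequality, the separation condition holds with probability tending to one.

An $n\times n$ matrix with independent uniform entries $\pm n^{-1/2}$ has norm at most $K(1+t)$ with probability at least $1-2e^{-nt^2}$ [Ver18, Theorem 4.4.5]. Take a union bound over the at most $n^{2n}$ index sets of size $n$. We may then fix separated vectors such that
$$
\sum_{j\in J}\langle\theta_j,u\rangle^2\le A:=K\ln n\qquad\text{whenever }|J|\le n,\ |u|=1 .
$$

Now choose independent uniform signs, and consider
$$
\nabla^3f(z)[u,u,u]=\sum_j\epsilon_j\langle\theta_j,u\rangle^3\sin\langle\theta_j,z\rangle .
$$
Fewer than $n$ indices have $\langle\theta_j,u\rangle^2>A/n$, and together they contribute at most $A$. The squares of the other coefficients sum to at most $A^3/n$. For fixed $(z,u)$, their contribution therefore exceeds $t$ in absolute value with probability at most $2e^{-nt^2/(2A^3)}$.

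The full sum is $2\pi\sqrt n$-periodic in each coordinate of $z$ and $4n^2$-Lipschitz in $(z,u)$. An $n^{-2}$-net of the period cell times the sphere has at most $e^{Kn\ln n}$ points. A union bound over this net, with $t=K\ln^2n$, completes the proof. ∎

**Lemma 7.** *Let $n$ be large, $M\ge n^{-1/2}$ and $\sigma\in(0,1)$. Put*
$$
L=10\ln(n/\sigma),\qquad v=L\sigma^2/(Mn)^2,
$$
*and suppose that $\sigma L^{3/2}\ln^4n\le c$. There are an $M$-self-concordant function $\psi$ on $\mathbb R^n$ with $\frac34I\preceq\nabla^2\psi\preceq\frac54I$, and a function $F$ with $|F|\le2\sigma\sqrt n$, such that:*

1. *For every $a\in\mathbb R^n$, the map $\xi\mapsto F(a+\sqrt v\,\xi)$ is $\sigma\sqrt L$-Lipschitz, and its mean under $\gamma$ is at most $\sigma^4$ in absolute value.*
2. *The dual target $\nu=(\nabla\psi^\star)_\#\pi$, where $\pi\propto e^{-\psi^\star}$, satisfies $\|\mathrm d\nu/\mathrm d\gamma\|_{L^2(\gamma)}\le2$ and $\mathbb E_\nu F\ge c\,\sigma^2/\ln^4n$.*

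*Proof.* Let $\omega=Mn/\sigma\ge\sqrt n/\sigma$. With $f$ and $K$ from Lemma 6, set
$$
g(y)=\frac{M\,f(\omega y)}{2K\omega^3\ln^2n},\qquad\psi(y)=\frac{|y|^2}2+g(y),\qquad F=\Delta g=-\omega^2g .
$$
The norm of a symmetric trilinear form is attained on the diagonal, so $\|\nabla^3g[u]\|_{\rm op}\le M|u|/2$. Each wave has frequency $\omega$, so for $\xi\sim\gamma$,
$$
\mathbb E\,g(y+\sqrt t\,\xi)=e^{-t\omega^2/2}g(y),\tag{C.1}
$$
and the same holds for the derivatives of $g$.

Apply (C.1) to $\nabla^2g$ with $t=\omega^{-2}$. This gives $(1-e^{-1/2})\|\nabla^2g\|_{\rm op}\le M\sqrt n/(2\omega)$, and so
$$
\|\nabla^2g\|_{\rm op}\le\frac{2\sigma}{\sqrt n},\qquad|F|\le2\sigma\sqrt n,\qquad|\nabla F|\le\frac{Mn}2 .
$$
These estimates give the stated Hessian bounds and the self-concordance of $\psi$. Together with (C.1) at $t=v=L/\omega^2$, they also give property 1. Since $g=-F/\omega^2$, we further have $|\nabla g|\le\sigma^2/\sqrt n$ and $|g|\le\sigma^2$.

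By a change of variables,
$$
\frac{\mathrm d\nu}{\mathrm d\gamma}(y)\propto e^{\,g-\langle y,\nabla g\rangle}\det(I+\nabla^2g)=e^{F+F_1},\qquad|F_1|\le K\sigma^2\Big(1+\frac{|y|}{\sqrt n}\Big).
$$
Here we used $|\ln\det(I+\nabla^2g)-F|\le\|\nabla^2g\|_{\rm HS}^2\le4\sigma^2$.

Since $v\le1$, the law $\gamma$ is a mixture of Gaussians with covariance $vI$. Property 1 and Gaussian concentration show that, under $\gamma$, the function $F$ has mean $O(\sigma^4)$ and sub-Gaussian norm $O(\sigma\sqrt L)$. Expanding the exponential gives
$$
\mathbb E_\gamma e^{j(F+F_1)}=1+O(\sigma\sqrt L)\quad(j=1,2),\qquad\mathbb E_\gamma[Fe^{F+F_1}]=\mathbb E_\gamma F^2+O(\sigma^3L^{3/2}).
$$
Finally, the separation of the $\theta_j$ implies
$$
\mathbb E_\gamma f(\omega\,\cdot)^2\ge\frac{n^2}2-n^4e^{-\omega^2/2}\ge\frac{n^2}4 .
$$
Thus $\mathbb E_\gamma F^2\ge\sigma^2/(16K^2\ln^4n)$. The smallness assumption on $\sigma$ makes the error term negligible, which proves property 2. ∎

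### C.2. Proof of Theorem 3

Call a law *$v$-smooth* if it is a mixture of Gaussians with covariance $vI$. We construct $\psi$ on $\mathbb R^d$ and a number
$$
v\le\frac{\varepsilon^2\ln^K(d/\varepsilon)}{M^2d^2}
$$
such that every $v$-smooth law $m$ satisfies $\|m-\nu\|_{\rm TV}>\varepsilon$. The potential will be $V=\psi^\star+\text{const}$. By duality, it is $M$-self-concordant and has the required Hessian bounds.

*Case 1: $\varepsilon\le\ln^{-12}d$.* Apply Lemma 7 with $n=d$ and $\sigma=K_1\varepsilon\ln^5(d/\varepsilon)$, where $K_1$ is a large universal constant. Its hypothesis holds for large $d$, and we need only $M\ge d^{-1/2}$.

By property 1, we have $|\mathbb E_mF|\le\sigma^4$. For a sufficiently large $K$, Gaussian concentration gives $m(|F|>K\sigma L)\le e^{-4L}$. The same holds for $\gamma$, and so $\nu(|F|>K\sigma L)\le2e^{-2L}$ by property 2. Truncating $F$ at this level and using $|F|\le2\sigma\sqrt d$, we get
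$$
\frac{c\,\sigma^2}{\ln^4d}-\sigma^4\le\mathbb E_\nu F-\mathbb E_mF\le K\sigma L\,\|m-\nu\|_{\rm TV}+K\sigma^4 .
$$
Hence $\|m-\nu\|_{\rm TV}\ge c\,\sigma/(L\ln^4d)$, which exceeds $\varepsilon$ when $K_1$ is large enough.

*Case 2: $\ln^{-12}d<\varepsilon\le1/2$.* Apply Lemma 7 with
$$
\sigma=\ln^{-6}d,\qquad J=\lceil\ln^{22}d\rceil,\qquad n=\lfloor d/J\rfloor .
$$
Let $\psi$ be the direct sum of $J$ copies of the resulting function, with the standard quadratic on any remaining coordinates. Direct sums preserve $M$-self-concordance, and $v$ satisfies the required bound.

Consider the sum of the $J$ copies of $F$. Under any $v$-smooth law, its second moment is at most $J^2\sigma^8+J\sigma^2L\le K\ln^{11}d$. Under the product measure $\nu$, its mean is at least $c\ln^6d$ and its variance is at most $KJ\sigma^2L\le K\ln^{11}d$. Chebyshev's inequality gives $\|m-\nu\|_{\rm TV}>1/2$ for large $d$.

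*Conclusion.* In dual coordinates, NLA is
$$
Y_0=0,\qquad Y_{k+1}=(1-h)Y_k+\sqrt{2h}\,H(Y_k)^{1/2}\xi_k,\qquad\tfrac45I\preceq H\preceq\tfrac43I .
$$
If $h\ge v$, then the law of every $Y_N$ with $N\ge1$ is $v$-smooth. Accuracy $\varepsilon$ therefore requires $h<v\le1$.

For such $h$, we have $\mathbb E|Y_N|^2\le3Nhd$. On the other hand, put $J=1$ in Case 1. In both cases, property 2 gives
$$
\nu(|y|^2\le d/4)\le2^J\,\gamma(|y|^2\le d/4)^{1/2},
$$
which tends to $0$ as $d\to\infty$. By Markov's inequality, the total variation error exceeds $1/2$ whenever $Nh\le1/100$. Accuracy $\varepsilon$ thus requires $N\ge1/(100v)$, which proves the theorem. ∎
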